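# On the decidability of S2S in models of second-order arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what becomes of S2S, the monadic second-order theory of the binary tree, when its nodes and sets are taken from a model $M$ of $\mathsf{RCA}_0$. Our main result is that the resulting theory is decidable only if it is the true one, and that this happens exactly when $M$ satisfies countable choice for monadic formulae. This proves a conjecture of Taranovsky. It also answers questions of Avigad and Gasarch: with quantification over computable, arithmetical or hyperarithmetical sets the theory is undecidable, of degree $\emptyset^{(\omega)}$, $\emptyset^{(\omega+\omega)}$ and $\mathcal O^{(\omega)}$ respectively.

The proof turns any failure of choice into a definable boundedness predicate, which is then used to count. Following Das's analysis of cyclic arithmetic, we first argue non-uniformly, so that $\Sigma^0_1$-induction suffices, and then combine a uniform version of the argument with diagonalisation. The second pass shows, over $\mathsf{RCA}_0$, that Rabin's decidability theorem implies the determinacy principle used to prove it. Kołodziejczyk and Michalewski had obtained such a reversal over $\Pi^1_2$-comprehension.

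## 1. Introduction

Rabin's theorem [Rab69] states that S2S is decidable. It survives some severe restrictions on the range of the set quantifiers: the theory stays decidable over finite sets, and does not change at all over regular sets. Restrictions coming from computability theory are less well understood. Siefkes showed that the computable sets give the true theory for one successor, but not for two [Sie75].

In 2001 Avigad and Gasarch asked whether S2S remains decidable when quantification is restricted to *computable*, *arithmetical* or *hyperarithmetical* sets [AG01]. Taranovsky later raised the question for models of subsystems of second-order arithmetic in general. He conjectured that, over $\mathsf{RCA}_0$, the standard theory is the only decidable consistent theory of the tree [Tar15].

The closest earlier work is by Kołodziejczyk and Michalewski [KM16]. They showed that, over $\Pi^1_2\text{-}\mathsf{CA}_0$, Rabin's theorem is equivalent to the positional determinacy of parity games and to a reflection principle. Their argument depends on nonstandard levels of a hierarchy of games, so it does not bear on $\omega$-models. Kołodziejczyk pointed this out, and also raised the question of whether a significantly weaker base theory would do [Koł15].

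### Contribution

Write $\mathrm{S2S}(M)$ for the monadic theory of the binary tree in a model $M$ of $\mathsf{RCA}_0$, and $\mathsf{MC}$ for countable choice for monadic formulae. We prove the following.

1. $\mathrm{S2S}(M)$ is decidable iff $\mathrm{S2S}(M)=\mathrm{S2S}$ iff $M\vDash\mathsf{MC}$ (Sect. 4, Cor. 4.4).
2. If an $\omega$-model $M$ does not satisfy $\mathsf{MC}$, then true arithmetic reduces to $\mathrm{S2S}(M)$. For the three models of Avigad and Gasarch we find the exact degree (Sect. 5, Thm. 5.1 and Cor. 5.3).
3. Over $\mathsf{RCA}_0$, the decidability of a sufficiently large fragment of S2S implies the positional determinacy of parity games on the tree (Sect. 6, Thm. 6.1).

Our strategy comes from Das's work on cyclic arithmetic [Das20]. There, an automata-theoretic argument is brought down to $\Sigma^0_1$-induction by fixing its finite data and performing the inductions on that data in the metalanguage. The uniform statement is then played against Gödel's theorem to obtain a lower bound in reverse mathematics.

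We make the same two passes over a counting argument of Bojańczyk, Parys and Toruńczyk [BPT16]. The non-uniform pass gives (1), since undecidability only requires each finite graph to be treated separately. The uniform pass gives (3). What makes counting possible in the first place is Lemma 4.2, which extracts a boundedness predicate from an arbitrary failure of choice.

### Structure of the paper

Sect. 2 contains preliminaries. Sects. 3 and 4 prove the two halves of (1), and Sects. 5 and 6 prove (2) and (3). Sect. 7 compares the proofs with earlier ones and lists what remains open. For background see [Sim09] on second-order arithmetic and [Tho97] on automata.

## 2. Preliminaries on monadic logic and second-order arithmetic

Let $T=\{0,1\}^*$. **Monadic formulae** have node variables and set variables. Terms are built from node variables and $\varepsilon$ by $t\mapsto t0$ and $t\mapsto t1$. The atomic formulae are $t=u$, $t\preceq u$ (prefix order) and $t\in X$. We write S2S for the set of sentences true when set variables range over all subsets of $T$. A sentence is **logically valid** if it is valid in two-sorted first-order logic.

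Coding strings by numbers, we read monadic formulae as formulae of second-order arithmetic. For $M\vDash\mathsf{RCA}_0$, let $\mathrm{S2S}(M)$ be the set of monadic sentences true in $M$.

When working in $M$ we write $N$ for its numbers, and we understand sets, functions, sequences and finiteness in the sense of $M$. The elements of $\omega$ are called **standard**. "For almost all $s$" means for all $s$ beyond some element of $N$.

We use three basic facts about $\mathsf{RCA}_0$:

- every infinite set is in bijection with $N$;
- every nonempty bounded $\Sigma^0_1$ class of numbers has a greatest element;
- the infinite pigeonhole principle holds for each standard number of colours (cf. [Das20, App. B]).

For an arbitrary number of colours, the pigeonhole principle follows from $\Sigma^0_2$-bounding, and hence from $\Sigma^0_2$-induction.

Put $X/x=\{y: xy\in X\}$, and likewise for tuples $\vec X$. If $\varphi(\vec X)$ has only set variables free, its **relativisation** $\varphi^x(\vec X)$ replaces $\varepsilon$ by $x$ and restricts node quantifiers to extensions of $x$. Then $\mathsf{RCA}_0$ proves $\varphi^x(\vec X)\leftrightarrow\varphi(\vec X/x)$.

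**Definition 2.1** (Monadic choice). For a monadic formula $\psi(\vec X,\vec Y)$, the axiom $\mathsf{MC}(\psi)$ states that, for every sequence $(\vec X_n)_{n\in N}$,
$$\forall n\,\exists\vec Y\,\psi(\vec X_n,\vec Y)\ \to\ \exists(\vec Y_n)_{n\in N}\,\forall n\,\psi(\vec X_n,\vec Y_n).$$
$\mathsf{MC}$ is the schema of all these axioms.

Parameters can be accommodated by including them in every $\vec X_n$, with nodes coded as singletons. Taking $\psi$ to be $\varepsilon\in Y\leftrightarrow\varphi(\vec X)$ shows that $\mathsf{MC}$ provides the set $\{n:\varphi(\vec X_n)\}$.

### 2.1. Parity games on the tree

A **game of width** $w$ has a set of positions $V\subseteq T\times\{0,\dots,w-1\}$. Each position has an owner, $0$ or $1$, and a set of moves to other positions. A move from $(x,q)$ leads either to some $(x,q')$ with $q'>q$, or to some $(x0,q')$ or $(x1,q')$.

A position without moves is **terminal**, and is lost by its owner. Every other position has a priority. An infinite play is won by the player whose number is the parity of the largest priority seen infinitely often.

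An **$i$-dominion** is a set $D\subseteq V$, together with a choice of one move at each position of $D$ owned by $i$, such that:

- the chosen moves, and all moves of the opponent from $D$, stay in $D$;
- every infinite play in $D$ that follows the chosen moves is won by $i$.

Let $\mathsf{PD}_{w,n}$ state that every game of width $w$ with priorities below $n$ is covered by a $0$-dominion and a $1$-dominion.

A play is determined by its set of positions. So, for given $w$ and $n$, games, plays and dominions are coded by tuples of sets of nodes. Over $\mathsf{ACA}_0$, being a dominion is then a monadic property, and $\mathsf{PD}_{w,n}$ is a monadic sentence.

**Proposition 2.2** (Implicit in [KM16]; cf. [DR20]). *$\mathsf{ACA}_0$, together with $\mathsf{PD}_{w,n}$ for all standard $w,n$, proves every sentence of* S2S.

*Proof.* By external induction on formulae, each formula is provably equivalent to acceptance by a nondeterministic parity tree automaton. Atomic formulae, disjunction and projection are immediate.

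For negation, apply $\mathsf{PD}_{w,n}$ to the acceptance game. It shows that a tree is rejected iff the refuting player has a positional winning strategy. The complement automaton guesses this strategy and checks it along every branch with a deterministic word automaton. The determinisation involved is provably correct in $\mathsf{ACA}_0$ [KM16].

The automaton of a true sentence has a regular accepting run, by Rabin's basis theorem. This run unfolds a finite graph in which every reachable cycle has even maximal priority, so $\mathsf{ACA}_0$ proves that it is accepting. ∎

## 3. Monadic choice proves S2S

We begin with the easier half of the main result.

**Theorem 3.1.** *$\mathsf{RCA}_0+\mathsf{MC}$ proves every sentence of* S2S.

**Lemma 3.2.** *Over $\mathsf{RCA}_0$, two instances of $\mathsf{MC}$ imply $\Pi^1_1\text{-}\mathsf{CA}_0$, and in particular $\mathsf{ACA}_0$.*

*Proof.* For bounded $\theta$, put $X_n=\{0^m:\theta(n,m)\}$. The set $\{n:X_n\neq\emptyset\}$ exists by $\mathsf{MC}$. This is $\Sigma^0_1$-comprehension, so $\mathsf{ACA}_0$ holds.

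Given a sequence of trees $U_n\subseteq N^{<N}$, put $X_n=\{0^{a_1}1\cdots0^{a_r}1:(a_1,\dots,a_r)\in U_n\}$. Then $U_n$ has a path iff $X_n$ contains a nonempty chain with no greatest element. This condition is monadic, so the set of such $n$ exists. That is equivalent to $\Pi^1_1$-comprehension [Sim09, Sect. VI.1]. ∎

The next argument is the familiar induction on priorities (see [Tho97, Zie98]). We include it to show that choice is the only principle it needs beyond $\mathsf{ACA}_0$.

**Lemma 3.3.** *Over $\mathsf{ACA}_0$, one instance of $\mathsf{MC}$, depending on $w$ and $n$, implies $\mathsf{PD}_{w,n}\to\mathsf{PD}_{w,n+1}$.*

*Proof.* Let $\mathcal G$ have width $w$ and priorities at most $n$. Put $i=n\bmod 2$ and $j=1-i$, and enumerate $T\times\{0,\dots,w-1\}$ as $(v_m)_{m\in N}$. For every $m$ there is a $D$ satisfying the monadic condition
$$\text{$D$ is a $j$-dominion, and it contains $v_m$ if any $j$-dominion does.}\tag{3.1}$$
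By $\mathsf{MC}$ we obtain a sequence $(D_m)$ of such dominions, with their strategies.

Let $W=\bigcup_m D_m$. At $v\in W$, let $j$ follow the strategy of the first $D_m$ containing $v$. Along any resulting play this index never increases, so it is eventually constant. Hence $W$ is a $j$-dominion, and by (3.1) it is the largest one.

Let $V'=V\setminus W$. A position of $V'$ owned by $j$ has no move into $W$, and one owned by $i$ has a move into $V'$. Otherwise the position could be added to $W$.

Form $\mathcal G'$ by restricting $\mathcal G$ to $V'$ and turning each position of priority $n$ into a terminal position owned by $j$. By $\mathsf{PD}_{w,n}$, it is covered by dominions $D'_i$ and $D'_j$.

No converted position lies in $D'_j$. It follows that $W\cup D'_j$ is a $j$-dominion of $\mathcal G$, since a play either enters $W$ or is a play of $\mathcal G'$ in $D'_j$. Thus $D'_j=\emptyset$ and $D'_i=V'$.

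Extend the strategy of $i$ to the converted positions it originally owned, using the first move that stays in $V'$. An infinite play following this strategy either sees $n$ infinitely often or has a tail in $\mathcal G'$. In both cases $i$ wins. So $V'$ is an $i$-dominion of $\mathcal G$. ∎

*Proof of Thm. 3.1.* $\mathsf{PD}_{w,0}$ is trivial, as all positions are terminal. Lemmas 3.2 and 3.3 give each $\mathsf{PD}_{w,n}$ by external induction on $n$. Now apply Prop. 2.2. ∎

## 4. Without monadic choice the theory is undecidable

In this section we prove a strong converse.

**Theorem 4.1.** *Let $M\vDash\mathsf{RCA}_0$ and $M\nvDash\mathsf{MC}$. Then no decidable subset of $\mathrm{S2S}(M)$ contains all logically valid monadic sentences.*

Fix $\psi$ and a sequence $(\vec X_n)$ in $M$ that violates $\mathsf{MC}(\psi)$. Call $\vec Y$ a **solution for** $n$ if $\psi(\vec X_n,\vec Y)$. Every $n$ has a solution, but $M$ has no sequence of solutions for all $n$.

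### 4.1. From a failure of choice to a boundedness predicate

Define the **height** of a node by $\mathrm{ht}(0^s)=0$ and $\mathrm{ht}(0^s1u)=|u|$. The heights of the prefixes of $x$ are exactly $0,\dots,\mathrm{ht}(x)$. Let
$$I=\{n\in N:\text{ there is a sequence of solutions for }0,\dots,n\}.$$
This class need not be a set of $M$. It is downward closed, contains $0$ and is closed under successor. For a set $Z$ of nodes, define
$$\mathsf B(Z)\ :\Longleftrightarrow\ \text{some $n\in I$ bounds the heights of the nodes in $Z$.}$$

To define $\mathsf B$ we pass to a copy of the tree in which every node has a spare subtree. Let $h:T\to T$ be the word homomorphism with $h(0)=0$ and $h(1)=10$. Its range $C$ consists of the words that neither contain $11$ nor end in $1$, so $C$ is definable. The map $h$ is an isomorphism, on both nodes and sets, from the tree of $M$ onto $C$ with successors $y\mapsto y0$ and $y\mapsto y10$. The subtrees rooted at $y11$, for $y\in C$, are pairwise disjoint.

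Consider the monadic formula
$$\beta(Z,\vec P)\ :=\ \exists\vec Y\,\forall y\in C\,\big(\exists z\in Z\,(y\preceq z)\to\psi^{y11}(\vec P,\vec Y)\big).$$

**Lemma 4.2.** *There are $\vec P$ in $M$ such that, for every $Z$ in $M$, we have $\beta(h(Z),\vec P)$ iff $\mathsf B(Z)$.*

*Proof.* By $\Delta^0_1$-comprehension, take $\vec P$ with $\vec P/h(x)11=\vec X_{\mathrm{ht}(x)}$ for all $x$.

Suppose $n\in I$ bounds the heights in $Z$, and let $(\vec Y_m)_{m\le n}$ be a sequence of solutions. Place $\vec Y_{\mathrm{ht}(x)}$ at $h(x)11$ whenever $\mathrm{ht}(x)\le n$. This gives a witness for $\beta$.

Conversely, let $\vec Y$ witness $\beta(h(Z),\vec P)$. If $x$ is a prefix of an element of $Z$, then $\vec Y/h(x)11$ is a solution for $\mathrm{ht}(x)$. Were the heights in $Z$ unbounded in $N$, we could search for such an $x$ of each height. Then $\Delta^0_1$-comprehension would give a sequence of solutions for all $n$, which does not exist.

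So either $Z$ is empty, or it has an element $z$ of greatest height. In the latter case the prefixes of $z$ supply solutions for $0,\dots,\mathrm{ht}(z)$, whence $\mathrm{ht}(z)\in I$. ∎

From now on we allow $\mathsf B$ in formulae. Relativising to $C$ and replacing $\mathsf B$ by $\beta$ translates any such formula into a monadic one with parameters $\vec P$.

### 4.2. Counting, non-uniformly

A **cell** is a node $[s,i,j]=0^s10^i10^j1$. We say that it lies in **block** $s$, and we represent $s$ by the node $0^s$. We use three kinds of objects, each represented by a set of nodes.

- A **family** $A$ is a sequence of nonempty sets of cells $A_s$. Either each $A_s$ lies in block $s$, or each $A_s$ lies in block $s+1$; the context will say which. A family is represented by its union.
- A **section** of $A$ is a function $a$ with $a(s)\in A_s$ for all $s$. It is represented by its range.
- A **weighting** is a function $G$ from cells to $N$. It is represented by $\{c0^{G(c)}:c\text{ a cell}\}$.

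Being a representation of each kind is a monadic property, and $\mathsf{RCA}_0$ recovers each object from its representation. For $S\subseteq N$, put
$$\mathrm{Bd}(G,a,S)\ :=\ \mathsf B\big(\{a(s)0^{G(a(s))}:s\in S\}\big).$$
Suppose the heights of the cells of $A$ have a standard bound. Since $I$ is closed under successor, $\mathrm{Bd}(G,a,S)$ then says exactly that $G\circ a$ is bounded on $S$ by an element of $I$.

The following formula adapts the "asymptotic mixes" of [BPT16]. In it $G,H$ range over weightings, $a$ over sections of $A$, and $b$ over sections of $B$:
$$A\sqsubseteq B\ :=\ \exists t\,\forall G\,\exists H\,\forall a\,\exists b\ \forall S\subseteq[t,\infty)\ \big(\mathrm{Bd}(G,a,S)\leftrightarrow\mathrm{Bd}(H,b,S)\big).$$

**Lemma 4.3** (Non-uniform counting). *Let $d$ be standard, and let $A,B$ be families whose cells have height at most $d$. Then $A\sqsubseteq B$ iff $|A_s|\le|B_s|$ for almost all $s$.*

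*Proof.* Suppose $|A_s|\le|B_s|$ for $s\ge t$. For such $s$, let $\iota_s:A_s\to B_s$ send the $k$th cell to the $k$th cell, in lexicographic order. Given $G$, put $H(\iota_s(c))=G(c)$, and let $H$ be $0$ elsewhere. Given $a$, put $b(s)=\iota_s(a(s))$ for $s\ge t$, and take the first cell of $B_s$ otherwise. Then $H\circ b$ and $G\circ a$ agree from $t$ onwards, so $A\sqsubseteq B$.

Conversely, let $t$ witness $A\sqsubseteq B$, and suppose that $|A_s|>|B_s|$ for infinitely many $s$. We reach a contradiction in three steps, each of which uses the standardness of $d$.

*Step 1.* Since $|B_s|\le d^2$, the pigeonhole principle gives an $m\le d^2$ such that
$$S_*=\{s\ge t:|B_s|=m<|A_s|\}$$
is infinite. Fix a bijection $s\mapsto(\pi_0(s),\dots,\pi_m(s))$ from $S_*$ onto $N^{m+1}$.

Take sections $a_0,\dots,a_m$ of $A$ that pick out the first $m+1$ cells of $A_s$ whenever $s\in S_*$. Take a weighting $G$ with $G(a_k(s))=\pi_k(s)$ for $s\in S_*$. Let $H$ be the response to $G$ provided by $A\sqsubseteq B$.

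*Step 2.* For each $k\le m$, choose a response $b_k$ to $a_k$. For $k<l\le m$, let
$$S_{kl}=\{s\in S_*:b_k(s)=b_l(s)\}.$$
These sets cover $S_*$, since $|B_s|=m$ there. We claim that, for each $n\in I$,
$$\pi_l\text{ is bounded by an element of $I$ on }\{s\in S_{kl}:\pi_k(s)=n\}.\tag{4.1}$$
Call this set $S$. The function $G\circ a_k$ is constantly $n$ on $S$, so $\mathrm{Bd}(G,a_k,S)$ holds, and hence $\mathrm{Bd}(H,b_k,S)$. As $b_k$ and $b_l$ agree on $S$, we get $\mathrm{Bd}(H,b_l,S)$, and hence $\mathrm{Bd}(G,a_l,S)$. This is (4.1).

*Step 3.* By external induction on $l\le m$, we find $n_0,\dots,n_l\in I$ such that
$$\text{for all }k<k'\le l,\text{ no }s\in S_{kk'}\text{ has }\pi_k(s)=n_k\text{ and }\pi_{k'}(s)=n_{k'}.\tag{4.2}$$
Start with $n_0=0$. Given $n_0,\dots,n_l$, apply (4.1) to $S_{k,l+1}$ and $n_k$ for each $k\le l$. Let $n_{l+1}\in I$ exceed all the resulting bounds.

Finally, some $s\in S_*$ has $\pi_k(s)=n_k$ for all $k\le m$. By (4.2) it lies in no $S_{kl}$, contradicting Step 2. ∎

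We write $A\approx B$ for $A\sqsubseteq B\wedge B\sqsubseteq A$.

### 4.3. Interpreting finite graphs

A **point** is a set $p$ consisting of exactly one cell $[s,i_s,j_s]$ from each block. It determines three families:
$$p^1_s=\{[s,i,0]:i\le i_s\},\qquad p^2_s=\{[s,i_s,j]:j\le j_s\},\qquad p^+_s=p^1_{s+1}.$$
Their sizes are $i_s+1$, $j_s+1$ and $i_{s+1}+1$.

These families are first-order definable from $p$. Indeed, let $x$ range over prefixes of elements of $p$. Then $p^1$ consists of the nodes $x11$ where $x$ contains exactly one $1$, and $p^2$ of the nodes $x1$ where $x$ contains exactly two.

Given a formula $\mathrm{Small}$ and a set $E$, define the following, with $p,q,r$ ranging over points:
$$\begin{aligned}
\mathrm{Num}(p)&:=\mathrm{Small}(p)\wedge p^1\approx p^+,\\
p\sim q&:=p^1\approx q^1,\\
\mathrm{Rel}_E(p,q)&:=\exists r\,\big(\mathrm{Small}(r)\wedge r^1\approx p^1\wedge r^2\approx q^1\wedge\text{“$r\subseteq E$ in almost all blocks”}\big).
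\end{aligned}$$

*Proof of Thm. 4.1.* Let $\Gamma$ be a binary relation on $\{0,\dots,d-1\}$, with $d\ge1$ standard. Let $\mathrm{Small}(p)$ be $p\subseteq F$, and choose the parameters
$$F=\{[s,i,j]:i,j<d\},\qquad E=\{[s,i,j]:(i,j)\in\Gamma\}.$$
Lemma 4.3 applies to the families of all small points, and yields:

- **(a)** $\mathrm{Num}(p)$ iff $p$ is small and $i_s$ is eventually constant. We call this constant $\mathrm{val}(p)$.
- **(b)** For such $p,q$, we have $p\sim q$ iff $\mathrm{val}(p)=\mathrm{val}(q)$.
- **(c)** For such $p,q$, we have $\mathrm{Rel}_E(p,q)$ iff $[s,\mathrm{val}(p),\mathrm{val}(q)]\in E$ for almost all $s$.

Thus $(\mathrm{Num},\mathrm{Rel}_E)/{\sim}$ is isomorphic to $(\{0,\dots,d-1\},\Gamma)$. The defining formulae do not depend on $d$ or $\Gamma$.

For a first-order sentence $\sigma$ about one binary relation, let $\sigma^*$ be the following monadic sentence:

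> For all $\vec P,E,F$: if $\mathrm{Num}$ is nonempty and $\sim$ is a congruence on $(\mathrm{Num},\mathrm{Rel}_E)$, then the quotient satisfies $\sigma$.

The map $\sigma\mapsto\sigma^*$ is computable. If $\sigma$ is valid, then $\sigma^*$ is logically valid. If $\sigma$ fails in a finite structure, then $\sigma^*\notin\mathrm{S2S}(M)$ by the above.

Trakhtenbrot's theorem says that, for one binary relation, no decidable set separates the valid sentences from those with a finite countermodel (see [BGG97]). The theorem follows. ∎

We can now state the main result, for models and for theories.

**Corollary 4.4.** *For $M\vDash\mathsf{RCA}_0$, the following are equivalent:*

1. *$\mathrm{S2S}(M)$ is decidable;*
2. *$M\vDash\mathsf{MC}$;*
3. *$\mathrm{S2S}(M)=\mathrm{S2S}$.*

*Proof.* Thm. 4.1 gives (1)⇒(2), Thm. 3.1 gives (2)⇒(3), and Rabin's theorem gives (3)⇒(1). ∎

**Corollary 4.5** (Taranovsky's conjecture). *The set of monadic sentences provable in a consistent extension of $\mathsf{RCA}_0$ is either* S2S *or undecidable.*

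*Proof.* If the extension proves $\mathsf{MC}$, use Thm. 3.1 and consistency. Otherwise apply Thm. 4.1 to a model of it in which $\mathsf{MC}$ fails. ∎

## 5. Computable, arithmetical and hyperarithmetical sets

In an $\omega$-model every bound is standard, so the same formulae interpret much more.

**Theorem 5.1.** *Let $M$ be an $\omega$-model of $\mathsf{RCA}_0$ with $M\nvDash\mathsf{MC}$. Then true first-order arithmetic many-one reduces to $\mathrm{S2S}(M)$. If $M$ is closed under the Turing jump, then $\mathrm{S2S}(M)$ is many-one equivalent to the full theory of $M$ in the language of second-order arithmetic.*

We keep the notation of Sect. 4, where now $I=\omega$. We first remove the parameters.

**Lemma 5.2.** *There is a monadic formula $\beta^*$, without parameters, such that $\beta^*(h(Z))$ holds iff the heights in $Z$ are bounded.*

*Proof.* Let $T_n$ be the set of nodes of height at most $n$. Then $T_0$ is definable, and $T_{n+1}=T_n\cup T_n0\cup T_n1$. Call $\vec P$ **inductive** if $\beta(h(T_0),\vec P)$ holds and, for all $Z$,
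$$\beta(h(Z),\vec P)\to\beta(h(Z\cup Z0\cup Z1),\vec P).$$
This is a monadic property. Let $\beta^*(Z)$ say that $\beta(Z,\vec P)$ holds for every inductive $\vec P$.

The parameters of Lemma 4.2 are inductive, so $\beta^*(h(Z))$ implies that the heights in $Z$ are bounded. Conversely, if $\vec P$ is inductive, then $\beta(h(T_n),\vec P)$ holds for all $n$, by induction on $n$. Moreover $\beta$ is preserved when its first argument shrinks. ∎

*Proof of Thm. 5.1.* Translate $\mathsf B$ by $\beta^*$, and let $\mathrm{Small}(p)$ be $\mathsf B(p)$. Lemma 4.3 again applies to all small points, so (a)–(c) hold, now for arbitrary $E$. Hence $\mathrm{val}$ identifies $\mathrm{Num}/{\sim}$ with $\omega$.

Zero and successor are definable, by asserting the corresponding relation between first coordinates in almost all blocks. By (c), each $\mathrm{Rel}_E$ is $\Sigma^0_2$ in $E$, and every binary relation in $M$ is some $\mathrm{Rel}_E$. We may therefore define:

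- $x+y=z$ iff $(y,z)$ belongs to every $\mathrm{Rel}_E$ that contains $(0,x)$ and is closed under $(u,v)\mapsto(u+1,v+1)$;
- $x\cdot y=z$ iff $(y,z)$ belongs to every $\mathrm{Rel}_E$ that contains $(0,0)$ and is closed under $(u,v)\mapsto(u+1,v+x)$.

This interprets $(\omega,+,\cdot)$ without parameters.

If $M$ is closed under the jump, the relations $\mathrm{Rel}_E$ are exactly those of $M$, so we have interpreted $M$ itself. The converse reduction is immediate from the definition of $\mathrm{S2S}(M)$. ∎

Write REC, ARITH and HYP for the $\omega$-models of computable, arithmetical and hyperarithmetical sets, and $\mathcal O$ for Kleene's $\Pi^1_1$-complete set.

**Corollary 5.3.** *We have*
$$\mathrm{S2S}(\mathrm{REC})\equiv_m\emptyset^{(\omega)},\qquad \mathrm{S2S}(\mathrm{ARITH})\equiv_m\emptyset^{(\omega+\omega)},\qquad \mathrm{S2S}(\mathrm{HYP})\equiv_m\mathcal O^{(\omega)}.$$

*Proof.* None of these models satisfies $\Pi^1_1\text{-}\mathsf{CA}_0$ [Sim09]. By Lemma 3.2, Thm. 5.1 applies to each of them.

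Let $A$ be $\emptyset$, $\emptyset^{(\omega)}$ or $\mathcal O$ respectively. Each model has an enumeration arithmetical in $A$, so its theory reduces to $A^{(\omega)}$.

For REC, the lower bound is the first part of Thm. 5.1. The other two models are closed under the jump, and each defines its $A$: ARITH by means of finite jump hierarchies, and HYP by the Spector–Gandy theorem. Their full theories thus interpret the theory of $(\omega,+,\cdot,A)$, which is many-one equivalent to $A^{(\omega)}$. ∎

## 6. On the logical strength of Rabin's theorem

We now make the argument uniform, so that it runs inside $\mathsf{RCA}_0$. There, formulae and decision procedures may have nonstandard codes, and external induction is no longer available. The hypothesis of decidability will supply the induction we need.

A monadic formula has **depth** $k$ if it is prenex with at most $k$ blocks of like quantifiers. A block may have any length and may contain variables of both sorts. For standard $k$, second-order arithmetic has a satisfaction predicate for depth $k$, which treats each block as a quantifier over a tuple of nodes and a finite sequence of sets.

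As in [KM16, KMPS19], we express decidability one fragment at a time. Let $\mathsf{Dec}_k$ state that some Turing machine halts on every sentence of depth $k$ and accepts exactly the true ones.

**Theorem 6.1.** *For all sufficiently large $k$, the theory $\mathsf{RCA}_0+\mathsf{Dec}_k$ proves $\mathsf{ACA}_0$ and $\forall w\,\forall n\,\mathsf{PD}_{w,n}$.*

Two observations about depth will be used throughout.

First, each formula that we build from $\psi$ comes from $\psi$ and quantifier-free formulae by a fixed standard number of connectives, quantifier blocks, renamings and relativisations. Its prenex form is therefore primitive recursive in the data, and its depth is bounded in terms of the depth of $\psi$. Moreover, $\mathsf{RCA}_0$ proves that it has the intended meaning.

Second, $\mathsf{PD}_{w,n}$ and (3.1) can be written with depth independent of $w$ and $n$. To do so, represent a state or priority $q$ by the node $0^q$. Quantification over states is then quantification over nodes, and "$(x,z)\in D$" is the quantifier-free formula $\bigvee_{q<w}(z=0^q\wedge x\in D_q)$.

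The next lemma extracts induction from a decision procedure, by a device from [KM16, KMPS19].

**Lemma 6.2.** *For every $j$ there is $k$ such that $\mathsf{RCA}_0+\mathsf{Dec}_k$ proves the following, for all $\chi$ of depth $j$ and all sequences $(\vec X_n)$.*

1. *If $\forall n<r\,\exists\vec Y\,\chi(\vec X_n,\vec Y)$, then there is a sequence $(\vec Y_n)_{n<r}$ of witnesses.*
2. *Induction on $n$ holds for $\chi(\vec X_n)$.*
3. *$\Sigma^0_2$-induction holds.*

*Proof.* For (1), consider the sentence
$$\gamma_r:=\forall\vec X\,\Big(\forall x\prec0^r\,\exists\vec Y\,\chi^{x1}(\vec X,\vec Y)\to\exists\vec Y\,\forall x\prec0^r\,\chi^{x1}(\vec X,\vec Y)\Big).$$
Its depth does not depend on $r$. So for large $k$ the set $\{r:\gamma_r\text{ is true}\}$ exists, by $\mathsf{Dec}_k$. It contains $0$. It is closed under successor, since one more witness can be placed at $0^r1$. Hence every $\gamma_r$ is true, and (1) follows by placing $\vec X_n$ at $0^n1$.

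For (2), increase $k$ and apply (1) to $\varepsilon\in Y\leftrightarrow\chi(\vec X)$. Then $\{n<r:\chi(\vec X_n)\}$ exists for every $r$, and induction for sets applies.

For (3), given bounded $\theta$, put $X_n=\{0^a10^b:\theta(n,a,b)\}$. Then $\exists a\forall b\,\theta(n,a,b)$ is a fixed first-order property of $X_n$, so (2) applies for large $k$. ∎

**Proposition 6.3** (Uniform version of Thm. 4.1). *For every $j$ there is $k$ such that $\mathsf{RCA}_0+\mathsf{Dec}_k$ proves that $\mathsf{MC}(\psi)$ holds for all $\psi$ of depth $j$.*

*Proof.* Take $k$ large enough for the finitely many uses of Lemma 6.2 and $\mathsf{Dec}_k$ below. Working in $\mathsf{RCA}_0+\mathsf{Dec}_k$, suppose that $\mathsf{MC}(\psi)$ fails. We recover the interpretation of Sect. 5 by justifying each step that used standardness.

*The boundedness predicate.* Lemma 4.2 was proved in $\mathsf{RCA}_0$. By Lemma 6.2(1) for $\psi$, we have $I=N$. The induction in Lemma 5.2 is an instance of Lemma 6.2(2), for the formula $\beta$ and the sequence $(h(T_n),\vec P)$. So $\beta^*$ defines boundedness of heights without parameters.

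*Counting.* Since $I=N$, the formula $\mathrm{Bd}(G,a,S)$ expresses boundedness of $G\circ a$ on $S$ for every family of bounded height. Lemma 4.3 now holds for all $d\in N$:

- Step 1 uses the infinite pigeonhole principle, which follows from Lemma 6.2(3).
- Step 2 needs the responses $b_0,\dots,b_m$ to form a sequence. Being a response is a monadic property of bounded depth, so Lemma 6.2(1) provides one.
- In Step 3, the existence of a tuple satisfying (4.2) is a $\Sigma^0_2$ property of $l$. The inductive step finds a common bound by $\Sigma^0_2$-bounding. Lemma 6.2(3) covers both.

Hence (a)–(c) hold, with $\mathrm{Small}(p)$ taken to be $\mathsf B(p)$.

*Arithmetic.* The correctness of the definitions of $+$ and $\cdot$ requires induction on $y$ for $\mathrm{Rel}_E(y,x+y)$ and $\mathrm{Rel}_E(y,x\cdot y)$. By (c), these formulae are $\Sigma^0_2$.

We have thus interpreted $(N,+,\cdot)$ without parameters. Let $K(e)$ be the arithmetical formula "machine $e$ halts on input $e$". Let $\kappa_e$ be the monadic sentence saying that the point $\{x10^e11:x\in0^*\}$, whose value is $e$, satisfies the translation of $K$. Then $\kappa_e$ is true iff $K(e)$.

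The number $e$ occurs in $\kappa_e$ only inside a term. So $\kappa_e$ is computable from $e$, and its depth is bounded in terms of $j$. By $\mathsf{Dec}_k$, some machine halts on input $e$ exactly when $\kappa_e$ is false. Running that machine on its own index gives a contradiction. ∎

*Proof of Thm. 6.1.* Let $j$ bound the depths of (3.1) and of the two formulae used in Lemma 3.2. Take $k$ as in Prop. 6.3, and no smaller than the depth of the sentences $\mathsf{PD}_{w,n}$.

Lemma 3.2 gives $\mathsf{ACA}_0$. The proof of Lemma 3.3 does not require $w$ or $n$ to be standard, so we obtain
$$\forall w\,\forall n\,(\mathsf{PD}_{w,n}\to\mathsf{PD}_{w,n+1}).$$
For each $w$, the set $\{n:\mathsf{PD}_{w,n}\}$ exists by $\mathsf{Dec}_k$. It contains $0$ and is closed under successor, so it is all of $N$. ∎

**Corollary 6.4.** *For all sufficiently large $k$, the theory $\mathsf{RCA}_0+\mathsf{Dec}_k$ proves the complementation theorem for tree automata and the $\Pi^1_3$-reflection principle for $\Pi^1_2\text{-}\mathsf{CA}_0$.*

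*Proof.* We combine Thm. 6.1 with known implications over $\mathsf{ACA}_0$. Positional determinacy of parity games on the tree implies complementation, and complementation implies determinacy for all Boolean combinations of $\Sigma^0_2$ sets [KM16]. That determinacy principle is equivalent to the stated reflection principle [PY22]. ∎

Conversely, the reflection principle implies the decidability of each fragment over $\mathsf{RCA}_0$ (see [KM16, Koł15]). So for large $k$ the two are equivalent over $\mathsf{RCA}_0$.

## 7. Conclusions and further remarks

Over $\mathsf{RCA}_0$, a single schema decides whether the monadic theory of the tree is decidable. With monadic choice we get the true theory, and without it the theory interprets every finite graph.

### 7.1. Comparison to the proofs of [KM16] and [BPT16]

Kołodziejczyk and Michalewski also use a decision procedure to carry out an induction along a hierarchy of games. Their inductive step is supplied by the base theory, $\Pi^1_2\text{-}\mathsf{CA}_0$. Here it is supplied by monadic choice, which Prop. 6.3 derives from decidability itself.

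For the standard model with a primitive unboundedness quantifier, the counting principle behind Lemma 4.3 is due to [BPT16]. Our version needs only $\Delta^0_1$-comprehension, and it tolerates the possibility that $I\neq N$.

Cor. 4.4 is reminiscent of [BKSZ20], where adding any non-regular language with a neutral letter to monadic logic on $\omega$-words is shown to destroy decidability. In our setting nothing is added to the language: boundedness becomes definable because sets are missing.

### 7.2. A shortcut for computable sets

The case of REC alone can also be deduced from a known theorem. The sets $\{n:X/0^n1\ne\emptyset\}$, for computable $X$, are exactly the computably enumerable sets, and inclusion between them is expressible. The theory of this lattice interprets true arithmetic [HN98]. We have not seen this observation in the literature, and we do not know how to extend it to arbitrary models.

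### 7.3. Remaining questions

We have not optimised $k$ in Thm. 6.1. The reversal of [KM16] needs only the $\Pi^1_3$ fragment, and we do not know whether that fragment suffices over $\mathsf{RCA}_0$. Also, for a general $\omega$-model that is not closed under the jump, Thm. 5.1 gives only a lower bound. We do not know whether $\mathrm{S2S}(M)$ then has the same degree as the full theory of $M$.
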